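\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{times}

\title{The complexity of being an $\omega$-power.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bS}{{\bf\Sigma}}
\newcommand{\bP}{{\bf\Pi}}
\newcommand{\bG}{{\bf\Gamma}}
\newcommand{\lS}{{\it\Sigma}}
\newcommand{\lP}{{\it\Pi}}
\newcommand{\qm}{{\sf ?}}
\newcommand{\mk}{{\sharp}}
\newcommand{\sep}{{\diamond}}
\newcommand{\pf}{\noindent{\bf Proof.}~}
\newcommand{\qed}{\hfill$\square$\bigskip}
\newcommand{\pt}{\medskip\noindent$\bullet$~}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\maketitle

\noindent{\footnotesize{\bf Abstract.} We prove that the set of codes for analytic sets which are $\omega$-powers is $\bS^1_3$-complete. This answers a question of Louveau. For Borel sets the problem is $\bS^1_2$-complete, already for the unions of an open set and a closed set, and it is co-analytic below this level. The third projective level is reached by the languages of one-counter B\"uchi automata, and for one such language ZFC does not decide whether it is an $\omega$-power. We also compute the complexity of the set of dictionaries with a finitely generated $\omega$-power, and refute three conjectures of Lecomte.}

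\section{Introduction.}

Fix an integer $n\geq 2$, viewed as the alphabet $\{0,\ldots,n-1\}$. A \emph{dictionary} is a set of finite words.

\begin{defi} If $A$ is a dictionary, then $A^\infty$ is the set of infinite sequences $a_0a_1\ldots$ with all the $a_i$ in $A$. A set $X$ is an \emph{$\omega$-power} if $X=A^\infty$ for some dictionary $A$, which is then called a \emph{generator} of $X$.\end{defi}

Every $\omega$-power is analytic. Lecomte [L] organized the descriptive set theory of these sets around three questions. The first asks how complicated an $\omega$-power can be, and the second asks for the complexity of the set of dictionaries whose $\omega$-power lies in a given class. Both have been much studied (see [FL1], [F4], [FL2], [DFL]). The third, due to A. Louveau, is about recognizing the $\omega$-powers:\medskip

\centerline{\it What is the complexity of the set of codes for analytic sets which are $\omega$-powers?}\medskip

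\noindent Following [L], we call this set $\cal A$. The corresponding sets of codes for Borel, $\bS^0_\xi$ and $\bP^0_\xi$ sets are called $\cal B$, ${\cal A}_\xi$ and ${\cal M}_\xi$. It is shown in [L] that $\cal A$ is $\bS^1_3$, that the other sets are $\bS^1_2$, and that ${\cal A}_1$ is $\check D_2(\bS^0_1)$-complete. The lower bound obtained there for $\cal A$, ${\cal A}_\xi$ and ${\cal M}_\xi$ is that they are not differences of two open sets. We know of no later improvement. We settle all the remaining cases.

\begin{thm}\label{codes} (a) The set $\cal A$ is $\bS^1_3$-complete.\smallskip

\noindent (b) The sets $\cal B$, ${\cal A}_\xi$ and ${\cal M}_\xi$, for $2\leq\xi<\omega_1$, are $\bS^1_2$-complete.\smallskip

\noindent (c) The set ${\cal M}_1$ is $\bP^1_1$-complete.\end{thm}

The bound $\bS^1_3$ is what one gets by writing down the definition. So, as far as the projective hierarchy can tell, the $\omega$-powers have no characterization among the analytic sets which is simpler than their definition.

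\pt We locate the exact point of the Wadge hierarchy at which the problem stops being co-analytic. Recall that $D_2(\bS^0_1)$ is the class of \emph{locally closed} sets, i.e., of intersections of an open set and a closed set. Uniform codings are defined in Section 5; the usual universal sets are uniform.

\begin{thm}\label{threshold} Let $\bG$ be a Wadge class of Borel sets, containing the closed sets and equipped with a uniform coding. The set of codes for $\bG$ sets which are $\omega$-powers is $\bP^1_1$-complete if $\bG\subseteq D_2(\bS^0_1)$, and $\bS^1_2$-complete otherwise.\end{thm}

\pt Litovsky and Timmerman [LT] proved that one can decide whether a regular $\omega$-language is an $\omega$-power. With one counter, the problem is already as hard as it is for arbitrary effectively analytic sets.

\begin{thm}\label{automata} (a) The set of one-counter B\"uchi automata over $n$ whose language is an $\omega$-power is a $\lS^1_3$-complete set of integers.\smallskip

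\noindent (b) From a $\lP^1_2$ definition of a set $G\subseteq 2^\omega$, one can construct a one-counter B\"uchi automaton whose language $X$ has the following property: a real computes a generator of $X$ if and only if it computes an element of $G$. From a $\lP^1_1$ definition, we can moreover ensure that $X$ is the union of an open set and a closed set.\end{thm}

In particular, there is a context-free $\omega$-language which is an $\omega$-power exactly when some real is not constructible. The closest results are due to Finkel, and concern other properties of these automata: universality is $\lP^1_2$-complete [F2], and some cardinality problems depend on the model of set theory and lie at the third level of the analytical hierarchy [F3].

\pt Finally, let ${\cal G}_p$ be the set of dictionaries whose $\omega$-power has a generator with at most $p$ words, and ${\cal F}:=\bigcup_p{\cal G}_p$. By [L], ${\cal G}_1$ is closed and ${\cal G}_2$ is $\check D_\omega(\bS^0_1)$-complete, and it was conjectured there that $\cal F$ is $K_\sigma$.

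\begin{thm}\label{finite} The sets $\cal F$ and ${\cal G}_p$, for $p\geq 3$, are $\bP^1_1$-complete. Conjectures 1, 2 and 3 in [L] are false.\end{thm}

The heart of the paper is the construction in Section 4. It gives the lower bounds $\bS^1_2$ and $\bS^1_3$ simultaneously. We refer to [K] for classical descriptive set theory, and to [M] for the effective theory, whose classes are written in italics. Completeness of a set of reals refers to continuous reductions, and completeness of a set of integers to many-one reductions.

\section{Locally closed $\omega$-powers.}

\noindent{\bf Notation.} We write $s\prec t$ if $s$ is a beginning of $t$; the two sequences may be finite or infinite, and may be equal. In that case $t-s$ is what remains of $t$ after $s$, and is called a \emph{suffix} of $t$. A \emph{factor} is a finite beginning of a suffix. The set of infinite extensions of $s$ is $N_s$, and $[T]$ is the set of infinite branches of a tree $T$. Trees are nonempty. Juxtaposition of sets denotes concatenation, and $A^*$ is the set of finite products of words of $A$, including the empty product. The empty word has no effect on $A^\infty$, so we always remove it from a dictionary.

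\begin{lem}\label{basic} We have $X=A^\infty$ if and only if $A^\infty\subseteq X\subseteq AX$. In this case $X=AX$.\end{lem}

\pf Clearly $A^\infty=AA^\infty$. If $X\subseteq AX$, then we can remove words of $A$ from the beginning of any element of $X$ indefinitely, so $X\subseteq A^\infty$.\qed

Let $M_X:=\{w\neq\emptyset\mid wX\subseteq X\}$. This semigroup contains all the generators of $X$, and is a classical tool (see [LT], [Li], [St]). For closed sets the next statement should be regarded as known.

\begin{prop}\label{lc} A locally closed set $X\subseteq n^\omega$ is an $\omega$-power if and only if $X\subseteq M_XX$.\end{prop}

\pf The condition is necessary by Lemma \ref{basic}. Conversely, we may assume that $X\neq\emptyset$. Write $X=O\cap\overline X$ with $O$ open, and set $A:=\{w\in M_X\mid N_w\subseteq O\}$. By iteration, each $\alpha\in X$ has arbitrarily long beginnings $w\in M_X$ with $\alpha-w\in X$. Thus $X\subseteq AX$. If the $a_i$ are in $A$ and $\alpha\in X$, then $a_0a_1\ldots$ is in $O$, and it is the limit of the points $a_0\ldots a_m\alpha\in X$. Thus $A^\infty\subseteq X$.\qed

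\noindent{\bf Notation.} It will be convenient to use auxiliary finite alphabets $\Lambda$. We identify $\Lambda$ with an integer, set $h(k):=110(10)^k0$ for $k\in\Lambda$, and extend $h$ by concatenation to an injective map on finite and infinite words. The sequences $h(\alpha)$ and $h(v)(10)^\infty$, for $\alpha\in\Lambda^\omega$ and $v\in\Lambda^{<\omega}$, have no factor $000$ or $111$. In these sequences $11$ occurs only at the start of the code of a letter, and $00$ only at the end of such a code. This has two consequences.\medskip

\noindent (H1) If $h(\alpha)=b\,h(\alpha')$, then there is $w$ with $b=h(w)$ and $\alpha=w\alpha'$.\smallskip

\noindent (H2) The word $h(w)$ is a factor of $h(\alpha)$ (resp., of $h(v)(10)^\infty$) if and only if $w$ is a factor of $\alpha$ (resp., of $v$).

\begin{prop}\label{closed} If $P\subseteq 2^\omega$ is co-analytic, then there is a closed set $R\subseteq 2^\omega\times n^\omega$ such that $x\in P$ if and only if $R_x$ is an $\omega$-power.\end{prop}

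\pf Let $x\mapsto S_x$ be a continuous map into the trees on $\omega$ such that $x\in P$ if and only if $S_x$ is well-founded. For $t\in\omega^{\leq\omega}$, put $\psi(t):=0^{t(0)}10^{t(1)}1\ldots$ Let $F_x$ be the set of $\alpha\in\{0,1,\mk\}^\omega$ with no beginning of the form $0^k1$ and no factor $\mk\psi(t)$ with $t\notin S_x$. The formula $R_x:=h[F_x]$ defines a closed set $R$.

The dictionary $A:=\{0\}\cup\{\mk\psi(t)\mid t\in S_x\}$ satisfies $A^\infty\subseteq F_x$. If $S_x$ is well-founded and $\alpha\in F_x$, then each $\mk$ in $\alpha$ is followed by $\psi(t)0^k\mk$ or by $\psi(t)0^\infty$, for some $t\in S_x$. Hence $F_x=A^\infty$ and $R_x=h[A]^\infty$. If $u\in[S_x]$, then $\mk\psi(u)$ is in $F_x$ and none of its proper suffixes is. By (H1), the point $h(\mk\psi(u))$ of $R_x$ has no proper suffix in $R_x$, so $R_x$ is not an $\omega$-power.\qed

\section{$\omega$-powers relative to a subshift.}

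We show that, at the cost of adding an open set, we may disregard all the sequences containing a factor from a prescribed list. The idea of absorbing the ill-formed sequences into a simple part of an $\omega$-power is used in [FL1]. What we need here is a version that also keeps control of all the generators.\bigskip

\noindent{\bf Notation.} Let $E$ be a set of nonempty words over $\Lambda$. We denote by $Y(E)$ the set of $\alpha\in\Lambda^\omega$ with no factor in $E$. We set
$$F_E:=\{000,111\}\cup\{(k)\mid 2\leq k<n\}\cup h[E].$$
Let $R_E$ be the set of words of $n^{<\omega}$ which begin with $0$ or have a factor in $F_E$, and let $U_E$ be the open set $R_E\,n^\omega$. By (H2), $h(\alpha)\in U_E$ if and only if $\alpha\notin Y(E)$.

\begin{lem}\label{transfer} Let $Z\subseteq Y(E)$ and $X:=U_E\cup h[Z]$.\smallskip

\noindent (a) If $Z=A^\infty\cap Y(E)$, then $X=(R_E\cup h[A])^\infty$.\smallskip

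\noindent (b) If $X=B^\infty$, then $Z=A^\infty\cap Y(E)$, where $A:=h^{-1}(B)$.\end{lem}

\pf (a) Put $B:=R_E\cup h[A]$. Any element of $n^\omega$ has arbitrarily late suffixes in $U_E$, since it either ends with $1^\infty$ or has infinitely many letters different from $1$. As $R_E$ is closed under extension, $U_E\subseteq R_EU_E$. As $Y(E)$ is closed under taking suffixes, $Z\subseteq AZ$. Thus $X\subseteq BX$.

Now let $\beta=b_0b_1\ldots$ with $b_i\in B$. If all the $b_i$ are in $h[A]$, then $\beta=h(\alpha)$ with $\alpha\in A^\infty$, and either $\alpha\in Z$ or $\beta\in U_E$. Otherwise let $i$ be minimal with $b_i\notin h[A]$, so that $b_i\in R_E$. If $i=0$, or if $b_i$ has a factor in $F_E$, then $\beta\in U_E$. In the remaining case $b_{i-1}$ ends with $00$ and $b_i$ begins with $0$, so again $\beta\in U_E$. We conclude by Lemma \ref{basic}.\medskip

\noindent (b) If $\alpha\in A^\infty\cap Y(E)$, then $h(\alpha)\in X\setminus U_E$, so $\alpha\in Z$. It remains to see that $Z\subseteq AZ$. Let $\alpha\in Z$, and write $h(\alpha)=b\beta$ with $b\in B$ and $\beta\in X$. Note that $\beta$ has no factor in $F_E$.

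Suppose that $\beta(0)=0$. Choose a finite $v\prec\alpha$ with $b0\prec h(v)$. Then
$$h(v)(10)^\infty\in bN_0\subseteq bX\subseteq X.$$
But this sequence begins with $1$, has no factor in $F_E$ by (H2), and is not in the range of $h$. This is absurd. Hence $\beta\notin U_E$, so $\beta\in h[Z]$, and (H1) gives $\alpha\in AZ$.\qed

\section{Coding a real into a generator.}

Throughout this section, $\Omega$ is a finite alphabet containing $0$ and $1$, $T$ is a tree on $\Omega$, and $L$ is a dictionary over $\Omega$ whose words have even length, with $\{0,1\}^2\subseteq L$. Let $\varphi$ be the map which erases all the letters except $0$ and $1$. We set
$$G(L,T):=\{y\in 2^\omega\mid\forall\delta\in[T]\ \ (\varphi(\delta)\prec y\ \Rightarrow\ \delta\mbox{ has a suffix in }L^\infty)\}.$$
We will define sets $Z\subseteq Y$ such that finding $A$ with $Z=A^\infty\cap Y$ amounts to finding an element of $G(L,T)$.

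Here is the idea. A generator must choose where to cut certain sequences, and each cut makes an assertion about a real $y$. If some of its assertions are contradictory, then the corresponding words can be arranged into a periodic sequence of $Y\setminus Z$. The difficulty is that $Y$ is closed. So it contains limits of these periodic sequences, and a correct generator has to cut these limits too, although they involve assertions that it rejects. To make this harmless, we give each word a source and a target, as if it were an edge of a graph with two vertices. A correct generator can then use a rejected assertion inside a word which is not a path, and such a word never occurs in the periodic sequences.\bigskip

\noindent{\bf Notation.} We add four new letters, and set $\Omega':=\Omega\cup\{\qm\}$ and $\Lambda:=\Omega'\cup\{\sep,\mk_0,\mk_1\}$. The letters $\mk_0$ and $\mk_1$ are the \emph{markers}. For a finite or infinite word $\sigma$ over $\Omega'$, let $d(\sigma)$ (resp., $d'(\sigma)$) be obtained by inserting $\sep$ before (resp., after) each letter of $\sigma$.

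\pt A \emph{block} is a word of the form
$$[r,\sigma,\varepsilon]:=\mk_r\,d(\sigma)\,\sep^\varepsilon\qquad(r,\varepsilon\in 2,\ \sigma\in\Omega'^{<\omega}).$$
So the blocks are the nonempty finite beginnings of the sequences $\mk_r\,d(\delta)$, where $\delta\in\Omega'^\omega$. The \emph{source} of $[r,\sigma,\varepsilon]$ is $|\sigma|$ mod $2$, and its \emph{target} is $r$. A block $p$ is \emph{linked to} a block $q$ if the target of $p$ is the source of $q$.

\pt Some blocks have a \emph{label} in $2^{<\omega}\times\{+,-\}$. In the following rules, $s$ and $\tau$ range over $2^{<\omega}$.\medskip

\noindent (L1) The block $[r,\qm s\qm\tau,0]$ has label $(s,+)$, and $[r,\qm s\qm\tau,1]$ has label $(s,-)$.\smallskip

\noindent (L2) The block $[r,\qm s,0]$ has label $(\emptyset,-)$.\smallskip

\noindent (L3) If $\sigma\in T$, then $[r,\sigma,0]$ has label $(\varphi(\sigma),-)$.\medskip

\noindent The other blocks have no label. The label $(s,+)$ is \emph{true of} $y\in 2^\omega$ if $s\prec y$, and $(s,-)$ is true of $y$ if $s\not\prec y$. We say that $y$ \emph{accepts} a block if this block has no label, or has a label true of $y$. A set of blocks is \emph{contradictory} if its set of labels contains one of the sets
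$$\{(\emptyset,-)\},\qquad\{(s,+),(s,-)\},\qquad\{(s,+),(s0,-),(s1,-)\}.$$
A set of blocks accepted by the same $y$ is not contradictory. A \emph{bad cycle} is a sequence $(p_i)_{i\in\mathbb Z/60\mathbb Z}$ of blocks which form a contradictory set, with each $p_i$ linked to $p_{i+1}$. We use $60$ because it is a multiple of $3$, $4$, $5$ and $6$.

\pt Let $Y_T$ be the set of $\alpha\in\Lambda^\omega$ with the following two properties.\medskip

\noindent (Y1) Any factor $\mk_rv$ of $\alpha$, where $v$ has no marker, is a block.\smallskip

\noindent (Y2) If $\alpha$ has more than $60$ markers, then $\alpha=v(p_0\ldots p_{59})^\infty$, where $v$ has no marker and $(p_i)$ is a bad cycle.\medskip

\noindent Let $E_T$ consist of the words $\mk_rv$ forbidden by (Y1), and of the words $p_0\ldots p_{59}w$ such that the $p_i$ are blocks, $w$ begins with a marker, and either $(p_i)$ is not a bad cycle or $w\not\prec(p_0\ldots p_{59})^\infty$. A rotation of a bad cycle is a bad cycle, so $Y_T=Y(E_T)$. Whether a given word is in $E_T$ depends only on finitely many of the relations $\sigma\in T$.

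\pt Let $W:=d[\Omega'^2]\cup d'[L]$, let $H$ be the set of products of at most $59$ blocks (including the empty product), and let $D:=\{\mk_r\,d(\delta)\mid r\in 2,\ \delta\in\Omega'^\omega\}$. We set
$$Z_L:=W^\infty\cup W^*HD.$$
An element of $Z_L$ satisfies (Y1) and has at most $60$ markers, so $Z_L\subseteq Y_T$. Note that $Z_L$ does not depend on $T$.

\begin{lem}\label{Zclosed} The set $Z_L$ is analytic. It is closed if $L$ is finite.\end{lem}

\pf The first point is clear. If $V$ is a dictionary and $F$ is closed, then a point of $\overline{VF}\setminus VF$ has all its finite beginnings among the beginnings of words of $V$. When $V$ is the set of blocks, such a point is in the closed set $D$. So $D\cup VF$ is closed, and $HD$ is closed by induction on the number of blocks. When $V=W^*$ with $W$ finite, such a point is in the compact set $W^\infty$. Thus $Z_L$ is closed.\qed

The first lemma on labels says that lengthening a block by words of $W$ is harmless.

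\begin{lem}\label{sat} Let $p$ be a block and $w\in W^*$, and assume that $pw$ is a block. Then $p$ and $pw$ have the same source and the same target. If $y$ accepts $p$, then $y$ accepts $pw$.\end{lem}

\pf Write $p=[r,\sigma,\varepsilon]$. In a block, $\sep$ alternates with letters of $\Omega'$. So $w$ is a product of words of $d[\Omega'^2]$ if $\varepsilon=0$, and of words of $d'[L]$ if $\varepsilon=1$. Hence $pw=[r,\sigma\rho,\varepsilon]$, where $|\rho|$ is even, and $\rho$ does not contain $\qm$ if $\varepsilon=1$. This gives the first assertion.

Assume that $y$ does not accept $pw$. If $\varepsilon=1$, then $pw$ is labelled by (L1). Since $\rho$ does not contain $\qm$, $p$ has the same label. If $\varepsilon=0$ and $\sigma\rho\in T$, then $\sigma\in T$ and $\varphi(\sigma)\prec\varphi(\sigma\rho)\prec y$. If $\varepsilon=0$ and $pw$ is labelled by (L1) or (L2), then $p$ has the same label as $pw$, or has label $(\emptyset,-)$; this includes the case $\sigma=\emptyset$, by (L3). In all cases $y$ does not accept $p$.\qed

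We say that the block $[r,\sigma,\varepsilon]$ \emph{cuts} $\delta\in\Omega'^\omega$ if $\sigma\prec\delta$, and $\varepsilon=0$ or $\delta-\sigma\in L^\infty$. For $\sigma\prec\delta$ we have
$$\mk_r\,d(\delta)=[r,\sigma,0]\,d(\delta-\sigma)=[r,\sigma,1]\,d'(\delta-\sigma).$$
The sequence $d(\delta-\sigma)$ is always in $W^\infty$, and $d'(\delta-\sigma)\in W^\infty$ if and only if $\delta-\sigma\in L^\infty$. Thus a block $p$ with target $r$ cuts $\delta$ exactly when $\mk_r\,d(\delta)\in pW^\infty$. A set of blocks is a \emph{cover} if each $\delta\in\Omega'^\omega$ is cut by one of them.

\begin{lem}\label{cover} (a) If $y\in G(L,T)$ and $r\in 2$, then the blocks with target $r$ accepted by $y$ form a cover.\smallskip

\noindent (b) If $V$ is a cover which is not contradictory, then $G(L,T)$ has an element recursive in $(V,T)$.\end{lem}

\pf (a) Let $\delta\in\Omega'^\omega$. Recall that $2^\omega\subseteq L^\infty$. There are four cases.\smallskip

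\noindent - If $\delta\in\qm\,2^\omega$, then $[r,\qm,1]$ cuts $\delta$ and has no label.\smallskip

\noindent - If $\delta\in\qm s\qm\,2^\omega$ with $s\in 2^{<\omega}$, then both $[r,\qm s\qm,0]$ and $[r,\qm s\qm,1]$ cut $\delta$, and $y$ accepts one of them.\smallskip

\noindent - Let $\delta\in[T]$. If $\varphi(\delta)\not\prec y$, then $\varphi(\sigma)\not\prec y$ for some finite $\sigma\prec\delta$, and $y$ accepts $[r,\sigma,0]$. Otherwise there is $\sigma\prec\delta$ with $\delta-\sigma\in L^\infty$, since $y\in G(L,T)$. Then $[r,\sigma,1]$ cuts $\delta$ and has no label.\smallskip

\noindent - In the remaining case, $[r,\sigma,0]$ has no label if $\sigma\prec\delta$ is long enough.\medskip

\noindent (b) Let $I$ be the set of labels of the blocks in $V$, and let $s\in 2^{<\omega}$. Choose $[r,\sigma,\varepsilon]\in V$ cutting $\qm s\qm 0^\infty$. We claim that $\qm s\qm\prec\sigma$. Otherwise $\varepsilon=0$, since $\qm$ does not occur in the words of $L$, and the label of the block is $(\emptyset,-)$, which is excluded. By (L1), $I$ contains $(s,+)$ or $(s,-)$.

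As $V$ is not contradictory, it follows that $(\emptyset,+)\in I$, and that $(s0,+)\in I$ or $(s1,+)\in I$ whenever $(s,+)\in I$. The set $I$ is recursively enumerable in $(V,T)$. So we can compute from $(V,T)$ a real $y$ such that $(s,+)\in I$ for each finite $s\prec y$.

Let $\delta\in[T]$ with $\varphi(\delta)\prec y$, and let $[r,\sigma,\varepsilon]\in V$ cut $\delta$. If $\varepsilon=0$, then $I$ contains $(\varphi(\sigma),-)$ as well as $(\varphi(\sigma),+)$, which is excluded. So $\varepsilon=1$ and $\delta-\sigma\in L^\infty$. Thus $y\in G(L,T)$.\qed

\begin{thm}\label{main} (a) If $y\in G(L,T)$, then there is a dictionary $A$, recursive in $(y,L,T)$, such that $Z_L=A^\infty\cap Y_T$.\smallskip

\noindent (b) If $Z_L=A^\infty\cap Y_T$, then $G(L,T)$ has an element recursive in $(A,T)$.\end{thm}

\pf (a) Let $V$ be the set of blocks accepted by $y$. Let $J$ be the set of products $p_0\ldots p_m$ of blocks such that $1\leq m\leq 59$ and $p_{m-1}$ is not linked to $p_m$. We set $A:=W\cup V\cup J$.

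\pt Let us show that $Z_L\subseteq AZ_L$. As $W^\infty\cup WW^*HD\subseteq WZ_L$, it is enough to consider $\alpha=p_0\ldots p_{m-1}\,\mk_r\,d(\delta)$, where $m\leq 59$ and the $p_i$ are blocks. If $m=0$, then $\alpha\in VW^\infty$ by Lemma \ref{cover}(a). If $m\geq 1$, choose $\sigma\prec\delta$ of length $0$ or $1$ so that $p_{m-1}$ is not linked to $p_m:=[r,\sigma,0]$. Then $\alpha=p_0\ldots p_m\,d(\delta-\sigma)\in JW^\infty$. Therefore $Z_L\subseteq A^\infty\cap Y_T$.

\pt Conversely, let $\alpha\in A^\infty\cap Y_T$, and fix a decomposition of $\alpha$ into words of $A$. The words of $W$ have no marker, and those of $V\cup J$ begin with a marker. So $\alpha\in W^\infty$ if $\alpha$ has no marker, and otherwise the part of $\alpha$ before its first marker is in $W^*$. If the number of markers is between $1$ and $60$, then $\alpha\in W^*HD$ by (Y1).

Suppose that there are more than $60$ markers. By (Y2), the words obtained by cutting $\alpha$ before each marker, the initial part excepted, run periodically through a bad cycle. If a word $p_0\ldots p_m\in J$ is used in the decomposition, then two consecutive terms of this cycle are $p_{m-1}$ and $p_mw$, for some $w\in W^*$. By Lemma \ref{sat} the first is not linked to the second, which is absurd. So only words of $W\cup V$ are used, and each term of the cycle is of the form $pw$ with $p\in V$ and $w\in W^*$. By Lemma \ref{sat} again, $y$ accepts all the terms of the cycle. This is absurd since they form a contradictory set. Thus $\alpha\in Z_L$.\medskip

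\noindent (b) For $r\in 2$, let $V_r$ be the set of blocks with target $r$ which belong to $A$. As $Y_T$ is closed under taking suffixes, $Z_L\subseteq AZ_L$. So, if $\delta\in\Omega'^\omega$, we can write $\mk_r\,d(\delta)=p\beta$ with $p\in A$ and $\beta\in Z_L$. Then $p\in V_r$. Moreover $\beta\in W^\infty$, since $\beta$ has no marker. Thus $V_r$ is a cover. By Lemma \ref{cover}(b), it is enough to see that $V_0$ or $V_1$ is not contradictory.

Suppose that both are. For $r\in 2$, choose $p^r_0,p^r_1,p^r_2\in V_r$, not necessarily distinct, which form a contradictory set. We view a block as an edge from its source to its target. If $p^1_0$, $p^1_1$ and $p^1_2$ all have source $1$, then they form a closed path of length $3$. Otherwise one of them, say $q$, goes from $0$ to $1$. In this case we list $p^0_0,p^0_1,p^0_2$, and insert $q$ before each of those having source $1$. This gives a closed path of length between $3$ and $6$.

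In both cases, repeating the path gives a bad cycle $(p_i)$ made of words of $A$. The sequence $(p_0\ldots p_{59})^\infty$ is in $A^\infty\cap Y_T$. It has infinitely many markers, so it is not in $Z_L$. This is a contradiction.\qed

\section{Which sets are $\omega$-powers?}

We first check that the sets $G(L,T)$ are general enough. We use computations of a Turing machine, since this form will be needed in Section 6.\bigskip

\noindent{\bf Notation.} Let $k\in\{1,2\}$. Fix a standard $\lP^1_k$ set $\mathbb G^k\subseteq\omega\times 2^\omega\times 2^\omega$ whose sections $\mathbb G^k_e$ enumerate the $\lP^1_k$ subsets of $2^\omega\times 2^\omega$, an index $e$ being computable from a defining formula. By the normal form theorems (see [M]), there is a tree $S=S(e,z,y,u)$ on $\omega$, uniformly recursive in $(e,z,y,u)\in\omega\times(2^\omega)^3$, such that
$$y\in\mathbb G^k_{e,z}\ \Leftrightarrow\ \left\{\begin{array}{ll}
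\forall u\in 2^\omega\ \ S(e,z,y,u)\mbox{ is finite}&\mbox{ if }k=1,\\
\forall u\in 2^\omega\ \ S(e,z,y,u)\mbox{ is ill-founded}&\mbox{ if }k=2.
\end{array}\right.$$
For $k=1$ we use the fact that a $\lS^1_1$ condition can be written ``there is $u\in 2^\omega$ such that infinitely many $m$ satisfy a recursive relation'', and we put the sequences $(m)$ for these $m$ into $S$. Let $(t_j)_{j\in\omega}$ be a recursive one-to-one enumeration of $\omega^{<\omega}$ in which each sequence comes after its proper beginnings.

\pt We consider a nondeterministic Turing machine with one tape, infinite to the right, and with input $e$. A configuration is written as usual, with the state in front of the scanned cell; states and tape symbols are distinct letters. The machine guesses the successive bits of three reals $z,y,u$, and stores them. A guess is a move which only changes the state, and the other moves are deterministic. The states $0$ and $1$ are entered exactly when a bit of $y$ is guessed, and give its value. The states $\bar 0$ and $\bar 1$ play the same role for $z$.

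At stage $j\geq 1$, the machine guesses at least one new bit of each real, and as many bits as it needs to decide whether $t_j\in S$. If $t_j\in S$, and $t_i$ is the immediate predecessor of $t_j$, then it passes once through a configuration with the factor
$$b\,a^i\,c\,a^j\,b.$$
Here $a$ and $b$ are tape symbols, and $c$ is a state used for nothing else. The machine never stops, and its runs on input $e$ correspond to the triples $(z,y,u)$.

\pt We write a run as a sequence $C_0\$C_1\$\ldots$ of configurations, padded with blanks so that $|C_{m+1}|=|C_m|+1$. This sequence is over a finite alphabet $\Omega$ which depends only on $k$. Let $T_{e,z}$ be the tree of finite beginnings of the runs on input $e$ which guess $z$. Its branches are exactly these runs, and $z\mapsto T_{e,z}$ is continuous. If $\delta$ is the run given by $(z,y,u)$, then $\varphi(\delta)=y$.

\pt We set $L_1:=(\Omega\setminus\{c\})^2$. Let $L_2$ be the set of nonempty words of even length in $Q^*$, where
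$$Q:=\{(0),(1)\}\cup\{a^j\,b\,w\,b\,a^j\,c\mid j\in\omega,\ w\in\Omega^{<\omega}\}.$$
This is a variant of Finkel's one-counter language whose $\omega$-power searches for a branch in a tree [F1]. Both $L_1$ and $L_2$ satisfy the assumptions of Section 4.

\begin{lem}\label{normal} We have $G(L_k,T_{e,z})=\mathbb G^k_{e,z}$.\end{lem}

\pf Let $\delta$ be the run given by $(z,y,u)$. It has a suffix in $L_1^\infty$ if and only if $c$ occurs finitely often in $\delta$, which means that $S$ is finite. This settles the case $k=1$.

Let $k=2$. In a decomposition of a sequence into words of $Q$, infinitely many cuts are at positions with the same parity. So $\delta$ has a suffix in $L_2^\infty$ if and only if it has a suffix in $Q^\infty$. We have to see that this happens exactly when $S$ is ill-founded.

Let $t_{j_0},t_{j_1},\ldots$ be the successive nodes of a branch of $S$. Then $j_0<j_1<\ldots$, so the factors $ba^{j_m}ca^{j_{m+1}}b$ appear in $\delta$ in this order, in different configurations. Cutting after the letter $c$ in each of them, we get a suffix of $\delta$ in $Q^\infty$.

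Conversely, decompose a suffix of $\delta$ into words of $Q$. Since $\$$ occurs infinitely often, one of these words ends with $c$. This $c$ belongs to a factor $ba^ica^jb$ with $t_j\in S$ and $j\geq 1$. The next word of the decomposition must then be of the form $a^jbwba^jc$. Its last letter belongs to a factor $ba^jca^{j'}b$, where $t_{j'}\in S$ is an immediate successor of $t_j$. Repeating this, we get a branch of $S$.\qed

The next result shows that all the complexity can be carried by an open set.

\begin{thm}\label{fixed} There are a closed set $K_1\subseteq n^\omega$ and an analytic set $K_2\subseteq n^\omega$ with the following property. If $k\in\{1,2\}$ and $P\subseteq 2^\omega$ is $\bS^1_{k+1}$, then there is an open set $U\subseteq 2^\omega\times n^\omega$ such that
$$x\in P\ \Leftrightarrow\ K_k\cup U_x\mbox{ is an $\omega$-power.}$$\end{thm}

\pf We set $K_k:=h[Z_{L_k}]$, which has the announced complexity by Lemma \ref{Zclosed}. There are an integer $e$ and a continuous map $x\mapsto z(x)$, pairing $x$ with a fixed parameter, such that $x\in P$ if and only if $\mathbb G^k_{e,z(x)}\neq\emptyset$. Put $T(x):=T_{e,z(x)}$ and $U_x:=U_{E_{T(x)}}$. For each word $w$, the set of $x$ with $w\in E_{T(x)}$ is clopen. So $U$ is open.

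By Lemma \ref{transfer}, $K_k\cup U_x$ is an $\omega$-power if and only if $Z_{L_k}=A^\infty\cap Y_{T(x)}$ for some $A$. By Theorem \ref{main} and Lemma \ref{normal}, this is equivalent to $\mathbb G^k_{e,z(x)}\neq\emptyset$.\qed

\noindent{\bf Codes.} A \emph{uniform coding} for a class $\bG$ is a set ${\cal U}\in\bG(2^\omega\times n^\omega)$ such that, for each $R\in\bG(2^\omega\times n^\omega)$, there is a continuous $f:2^\omega\to 2^\omega$ with $R_x={\cal U}_{f(x)}$ for all $x$. Any set $\cal V$ which is $2^\omega$-universal for $\bG(2^\omega\times n^\omega)$ gives one, by the formula ${\cal U}_{\langle\gamma,x\rangle}:={\cal V}_{\gamma,x}$.

The universal sets used in Section 4 of [L] are uniform. Indeed, a code for an open set is there a list of basic open sets. Given an open set $R$, we list $N_s$ in $f(x)$ when $N_{x\lceil|s|}\times N_s\subseteq R$. The property passes to complements and to the countable unions defining the higher Borel classes. An analytic set is coded as the projection of the trace of a closed set on $P_\infty\times n^\omega$, where $P_\infty\subseteq 2^\omega$ is the set of sequences with infinitely many ones. The same argument applies to the complement of this closed set.

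For the class of all Borel sets we use, as in [L], the co-analytic set of codes given by 35.5 in [K], which we build from a uniform coding of the co-analytic sets. A Borel set is then coded by a pair of co-analytic codes, for the set and for its complement. So the sections of a Borel set again have codes depending continuously on $x$. Membership in the coded set is both $\bS^1_1$ and $\bP^1_1$ on the set of codes.\bigskip

\noindent{\bf Proof of Theorem \ref{threshold}.} The condition $A^\infty\subseteq X\subseteq AX$ is co-analytic in $A$ and the code of the Borel set $X$. So our set of codes is $\bS^1_2$, by Lemma \ref{basic}.

Assume that $\bG\subseteq D_2(\bS^0_1)$. The relation $w\in M_X$ is co-analytic in the code of $X$, and hence so is
$$\forall\alpha\ \ \big(\alpha\notin X\ \mbox{ or }\ \exists w\in n^{<\omega}\ \ (w\prec\alpha\mbox{ and }w\in M_X\mbox{ and }\alpha-w\in X)\big).$$
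By Proposition \ref{lc} our set is co-analytic. It is $\bP^1_1$-hard by Proposition \ref{closed} and uniformity.

If $\bG\not\subseteq D_2(\bS^0_1)$, then $\bG$ contains $\check D_2(\bS^0_1)$, by Wadge's lemma (21.14 in [K]). So it contains the sets $(2^\omega\times K_1)\cup U$ with $U$ open. Theorem \ref{fixed} and uniformity show that our set is $\bS^1_2$-hard.\qed

\noindent{\bf Proof of Theorem \ref{codes}.} If $X$ is analytic, then $A^\infty\subseteq X\subseteq AX$ is a $\bP^1_2$ condition on $A$ and the code of $X$. So $\cal A$ is $\bS^1_3$. It is $\bS^1_3$-hard by Theorem \ref{fixed} and uniformity, since the sets $(2^\omega\times K_2)\cup U$ are analytic. The assertions about ${\cal A}_\xi$ and ${\cal M}_\xi$ are special cases of Theorem \ref{threshold}. The proof of that theorem also applies to $\cal B$.\qed

\section{One-counter automata.}

Our automata are nondeterministic, have one counter which can be tested for zero, and may move without reading a letter. An infinite word is accepted if some run reads all of it and visits a final state infinitely often. We use the following standard facts, all of which are effective. The one-counter languages of finite words are recursive, and are closed under union, concatenation, star, morphic images and intersection with regular languages. A finite union of sets $VV'^\infty$, where $V$ and $V'$ are one-counter languages, is accepted by a one-counter B\"uchi automaton.

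The language $Q$ is a one-counter language, and hence so are $L_2$ and the corresponding set $W$. The set $H$ is regular, and $D=\{\mk_0,\mk_1\}\,d[\Omega'^2]^\infty$. Thus $K_1$ and $K_2$ are accepted by one-counter B\"uchi automata. It remains to deal with the open set.

\begin{lem}\label{counter} Let $k\in\{1,2\}$. Given $e$, one can construct a one-counter language $E$ such that $Y(E)=Y_T$, where $T:=T_{e,0^\infty}$.\end{lem}

\pf We first note two things that one counter can do.\smallskip

\noindent - It can check that two words, read one after the other, are different. The automaton compares their lengths, or guesses a position and compares the letters at this position. This still works if the two words are extracted from the input by a finite automaton which erases letters.\smallskip

\noindent - It can check that a word $\sigma$ is not in $T$. This is the classical recognition of invalid computations (see [BB]). As a guess only changes the state, the admissible letters at position $i$ of $C_{m+1}\$$ are determined by the letters of $C_m\$$ near position $i$. A word is outside $T$ if and only if it is incompatible with $C_0\$$, or contains $\bar 1$, or breaks this local rule somewhere. The first two conditions are regular. For the third one, the counter is used to find the same position in two consecutive configurations.

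\pt Let $E_1$ be the regular set of words forbidden by (Y1). Let $E_2$ consist of the words $p_0\ldots p_{59}q$ with $q\not\prec p_0$, and of the words $p_0\ldots p_{59}q\mk_r$ with $q\neq p_0$, where $q$ and the $p_i$ are blocks. This is a one-counter language. A sequence is in $Y(E_1\cup E_2)$ if and only if it satisfies (Y1), and either has at most $60$ markers or is of the form $v(p_0\ldots p_{59})^\infty$, where $v$ has no marker and the $p_i$ are blocks.

\pt Consider the property ``$(p_i)_{i<60}$ is not a bad cycle''. Say that a block $[r,\sigma,\varepsilon]$ is a \emph{candidate} if it would have a label when $T$ is replaced by $\Omega^{<\omega}$. Being a candidate is a regular condition, and so is the sign of the label it would have. The word in this label is extracted from the block by a finite automaton which erases letters. A candidate really has this label, unless it falls under (L3) and $\sigma\notin T$.

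The property holds if some $p_i$ is not linked to $p_{i+1}$, which is a regular condition, or if the blocks are not contradictory. The latter means that, for each of the three patterns and each choice of one, two or three of the blocks to fill it, one of the following happens:\smallskip

\noindent - a chosen block is not a candidate, or has the wrong sign;\smallskip

\noindent - a chosen block falls under (L3) and has $\sigma\notin T$;\smallskip

\noindent - one of the equalities $s=\emptyset$, $s'=s$, $s'=s0$, $s'=s1$ which the pattern requires of the words in the labels fails.\smallskip

\noindent So the property is a \emph{positive} Boolean combination of finitely many conditions $\theta_1,\ldots,\theta_m$, each of which can be checked by a one-counter automaton reading $p_0\ldots p_{59}$.

\pt One counter cannot in general check a conjunction, but periodicity lets us check each condition on its own copy of the cycle. Let $E_3$ be the set of words $w_1\ldots w_m\mk_r$, where each $w_l$ is a product of $60$ blocks, for which the Boolean combination becomes true when $\theta_l$ is evaluated on $w_l$. Since the combination is positive, $E_3$ is a finite union of concatenations of one-counter languages.

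A sequence with at most $60$ markers has no factor in $E_3$. If $w_1\ldots w_m\mk_r$ is a factor of $v(p_0\ldots p_{59})^\infty$, then all the $w_l$ are equal to the same rotation of the cycle. So this sequence has a factor in $E_3$ if and only if $(p_i)$ is not a bad cycle. We set $E:=E_1\cup E_2\cup E_3$.\qed

\noindent{\bf Proof of Theorem \ref{automata}.} (b) From a $\lP^1_k$ definition of $G$ we compute $e$ with $G=\mathbb G^k_{e,0^\infty}$. Let $E$ be given by Lemma \ref{counter}, and $X:=U_E\cup K_k$. The language $R_E$ is a one-counter language, so $X$ is accepted by a one-counter B\"uchi automaton, which can be constructed from $e$. If $k=1$, then $X$ is the union of an open set and a closed set.

The sets $L_k$, $T_{e,0^\infty}$ and $R_E$ are recursive. By Lemma \ref{normal}, Theorem \ref{main}(a) and Lemma \ref{transfer}(a), each element of $G$ computes a generator of $X$. By Lemma \ref{transfer}(b), Theorem \ref{main}(b) and Lemma \ref{normal}, each generator of $X$ computes an element of $G$.\medskip

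\noindent (a) The language of an automaton is $\lS^1_1$, uniformly in the automaton. So the set is $\lS^1_3$ by Lemma \ref{basic}. Any $\lS^1_3$ set of integers has the form $\{m\mid G_m\neq\emptyset\}$, where $G\subseteq\omega\times 2^\omega$ is $\lP^1_2$. Applying (b) to the sections $G_m$ gives a many-one reduction.\qed

\begin{cor} One can construct one-counter B\"uchi automata with languages $X_1$, $X_2$, $X_3$ for which ZFC proves the following.\smallskip

\noindent (a) $X_1$ is an $\omega$-power if and only if there is a non-constructible real.\smallskip

\noindent (b) $X_2$ is an $\omega$-power if and only if $0^\#$ exists.\smallskip

\noindent (c) $X_3$ is the union of an open set and a closed set, and is an $\omega$-power with no hyperarithmetical generator.\smallskip

\noindent In particular, if ZFC is consistent, then it does not decide whether $X_1$ is an $\omega$-power.\end{cor}

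\pf The set of non-constructible reals is $\lP^1_2$, and so is the relation $y=0^\#$ (see Sections 13 and 14 in [Ka]). Kleene's set $\cal O$ is a $\lP^1_1$ singleton which is not hyperarithmetical. We apply Theorem \ref{automata}(b) to these three sets. The statement in (a) fails in the constructible universe, and holds after adding a Cohen real.\qed

\noindent{\bf Question.} Our automata use nondeterminism in an essential way. Can one decide whether the language of a deterministic pushdown B\"uchi automaton is an $\omega$-power?

\section{Finitely generated $\omega$-powers.}

The three conjectures in Section 2 of [L] are the following.\medskip

\noindent 1. Each $A\in\cal F$ has a finite subset $F$ with $F^\infty=A^\infty$.\smallskip

\noindent 2. If $p\geq 1$, $A,B\notin{\cal G}_p$ and $A^\infty=\{s_1,\ldots,s_q\}^\infty\subseteq B^\infty=\{t_1,\ldots,t_{p+1}\}^\infty$, then $\sum_i|t_i|\leq\sum_i|s_i|$.\smallskip

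\noindent 3. Each set ${\cal G}_{p+1}\setminus{\cal G}_p$, for $p\geq 1$, is $D_\omega(\bS^0_1)$, and so $\cal F$ is $K_\sigma$.\medskip

We will use $\{0,01,11\}$, the textbook example of a code with unbounded deciphering delay. Infinite minimal generators have been considered in language theory (see [Li]), and the failure of the first conjecture, taken alone, may be known to specialists.\bigskip

\noindent{\bf Proof of Theorem \ref{finite}.} If $B$ is finite, then $B^\infty$ is compact, and the condition $A^\infty\subseteq B^\infty\subseteq AB^\infty$ is co-analytic in $A$. So $\cal F$ and the ${\cal G}_p$ are co-analytic, by Lemma \ref{basic}.

\pt Let $X:=\{0,01,11\}^\infty$. It consists of $1^\infty$ and of the binary sequences beginning with $1^{2m}0$ for some $m$. For $t\in\omega^{\leq\omega}$, put $\chi(t):=01^{2t(0)+1}01^{2t(1)+1}\ldots$ To a tree $S$ on $\omega$ we associate, continuously, the dictionary
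$$A_S:=\{11\}\cup\{\chi(t)0\mid t\in\omega^{<\omega}\}\cup\{\chi(t)01\mid t\in\omega^{<\omega}\setminus S\}.$$
Its words are products of $0$, $01$ and $11$, so $A_S^\infty\subseteq X$.

Let $\alpha\in X$. If $\alpha$ begins with $1$, then $\alpha\in 11X$. If $\alpha$ begins with $0$ and is not in $\chi[\omega^\omega]$, consider the first $0$ followed by an even or infinite run of ones. This shows that $\alpha\in\chi(t)0X$ for some $t$. Finally, let $\alpha=\chi(u)$ with $u\in\omega^\omega$. The words of $A_S$ beginning $\alpha$ are of the form $\chi(t)0$ or $\chi(t)01$, with $t\prec u$. The suffix after $\chi(t)0$ is not in $X$, and the suffix after $\chi(t)01$ is in $X$. Therefore $\chi(u)\in A_SX$ if and only if $u\notin[S]$.

If $S$ is well-founded, then $X\subseteq A_SX$, so $A_S^\infty=X$ and $A_S\in{\cal G}_3$. If $u\in[S]$, then $\chi(u)\notin A_S^\infty$, although $\chi(u)$ is the limit of the points $\chi(u\lceil m)0^\infty$ of $A_S^\infty$. So $A_S^\infty$ is not closed, and $A_S\notin\cal F$. Hence any set between ${\cal G}_3$ and $\cal F$ is $\bP^1_1$-hard. As ${\cal G}_2$ is Borel by [L], the set ${\cal G}_3\setminus{\cal G}_2$ is not Borel. This refutes both parts of Conjecture 3.

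\pt Take $S:=\{\emptyset\}$, so that $A_S^\infty=X$. By the above, a decomposition of $\chi(m,0,0,\ldots)$ into words of $A_S$ starts with some $\chi(t)01$ with $t(0)=m$. So no finite subset of $A_S$ generates $X$. This refutes Conjecture 1.

\pt Let $A:=\{00,010,1010\}$ and $B:=\{0,10,1^7\}$. Then $A^\infty\subseteq B^\infty$, and the sums of the lengths are $9$ and $10$. To refute Conjecture 2, it is enough to see that $A,B\notin{\cal G}_2$. Suppose that $A^\infty$ or $B^\infty$ is equal to $\{s,t\}^\infty$. Both sets contain $0^\infty$, $(10)^\infty$ and $(010)^\infty$. So, up to exchanging the two words, $s$ is a power of $0$ and $t$ is a nonempty beginning of $(10)^\infty$, and then $s=(0)$. For $A$ this is impossible, since $1010\,0^\infty\in A^\infty$ and $01010\,0^\infty\notin A^\infty$. For $B$, the fact that $1^\infty\in B^\infty$ forces $t=(1)$. This is impossible since $11\,0^\infty\notin B^\infty$.\qed

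\begin{center}
{\bf Summary of the results.}\medskip

\begin{tabular}{|l|c|c|}
\hline
Set & Bounds in [L] & Complete for\\
\hline
$\cal A$ & $\bS^1_3\setminus D_2(\bS^0_1)$ & $\bS^1_3$\\
$\cal B$ & $\bS^1_2$ & $\bS^1_2$\\
${\cal A}_\xi$, ${\cal M}_\xi$ ($\xi\geq 2$) & $\bS^1_2\setminus D_2(\bS^0_1)$ & $\bS^1_2$\\
codes for $\check D_2(\bS^0_1)$ $\omega$-powers & & $\bS^1_2$\\
codes for $D_2(\bS^0_1)$ $\omega$-powers & & $\bP^1_1$\\
${\cal M}_1$ & $\bS^1_2\setminus D_2(\bS^0_1)$ & $\bP^1_1$\\
one-counter automata accepting an $\omega$-power & & $\lS^1_3$\\
${\cal G}_p$ ($p\geq 3$) & $\bP^1_1\setminus D_\omega(\bS^0_1)$ & $\bP^1_1$\\
$\cal F$ & $\bP^1_1\setminus\bP^0_2$ & $\bP^1_1$\\
\hline
\end{tabular}
\end{center}

\section{References.}

\noindent [BB]\ \ B. S. Baker and R. V. Book, {\it Reversal-bounded multipushdown machines}, J. Comput. System Sci. 8 (1974), 315-332

\noindent [DFL]\ \ J. Duparc, O. Finkel and D. Lecomte, {\it Some complete $\omega$-powers of a one-counter language in the difference hierarchy}, arXiv:2610.16473

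\noindent [F1]\ \ O. Finkel, {\it Borel hierarchy and omega context free languages}, Theoret. Comput. Sci. 290 (2003), 1385-1405

\noindent [F2]\ \ O. Finkel, {\it Highly undecidable problems for infinite computations}, RAIRO Theor. Inform. Appl. 43 (2009), arXiv:0901.0373

\noindent [F3]\ \ O. Finkel, {\it Some problems in automata theory which depend on the models of set theory}, RAIRO Theor. Inform. Appl. 45 (2011), arXiv:1108.2864

\noindent [F4]\ \ O. Finkel, {\it On some sets of dictionaries whose $\omega$-powers have a given complexity}, Math. Log. Quart. 56 (2010), arXiv:0911.3307

\noindent [FL1]\ \ O. Finkel and D. Lecomte, {\it Classical and effective descriptive complexities of $\omega$-powers}, Ann. Pure Appl. Logic 160 (2009), 163-191

\noindent [FL2]\ \ O. Finkel and D. Lecomte, {\it Wadge degrees of $\Delta^0_2$ omega-powers}, arXiv:2407.10520

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

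\noindent [Ka]\ \ A. Kanamori, {\it The Higher Infinite}, second edition, Springer-Verlag, 2003

\noindent [L]\ \ D. Lecomte, {\it $\omega$-powers and descriptive set theory}, J. Symbolic Logic 70 (2005), 1210-1232

\noindent [Li]\ \ I. Litovsky, {\it Free submonoids and minimal $\omega$-generators of $R^\omega$}, Acta Cybernet. 10 (1991)

\noindent [LT]\ \ I. Litovsky and E. Timmerman, {\it On generators of rational $\omega$-power languages}, Theoret. Comput. Sci. 53 (1987), 187-200

\noindent [M]\ \ Y. N. Moschovakis, {\it Descriptive Set Theory}, North-Holland, 1980

\noindent [St]\ \ L. Staiger, {\it On $\omega$-power languages}, Lect. Notes in Comput. Sci. 1218, Springer-Verlag (1997), 377-393

\end{document}
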